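\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{examples}[thm]{Examples}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\numberwithin{equation}{section}

\title{Single Crossing of 2D Theta Functions and Crystallization
for Attractive-Repulsive Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the theta functions of a non-triangular Bravais lattice and of a triangular lattice, of arbitrary densities, cross at most once. We deduce that, for every potential with positive integral whose inverse Laplace transform changes sign once, from negative to positive, the energy per point has a unique minimizer among all planar Bravais lattices, and that it is triangular. This removes all restrictions on the parameters in B\'etermin's theorem on Lennard-Jones type and attractive-repulsive Yukawa potentials, and proves the planar case of a conjecture of B\'etermin and Petrache. At fixed density, we weaken B\'etermin's sufficient condition and find the best area bound that is uniform in the Lennard-Jones exponents. Finally, for sufficiently large exponents, we prove that the triangular lattice is optimal among all configurations.
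\end{abstract}

\tableofcontents

\section{Introduction and statement of the main results}

Identical particles in the plane which repel each other at short range and attract each other at long range are expected to form a triangular crystal at zero temperature, with a spacing selected by the interaction (see the review \cite{BL}). The first test of this prediction is to minimize the energy per point
$$
E_f[L]:=\sum_{p\in L\setminus\{0\}}f(\|p\|^2)
$$
among all Bravais lattices $L\subset\R^2$. We write $|L|$ for the area of a primitive cell of $L$, and $\Lambda_A$ for the triangular lattice of area $A$. Uniqueness is always meant up to rotation.

Montgomery \cite{Mont} proved that $\Lambda_A$ minimizes, among lattices of area $A$, every theta function
$$
\theta_L(t):=\sum_{p\in L}e^{-t\|p\|^2},\qquad t>0.
$$
B\'etermin \cite[Theorem 1.1]{B16} deduced that $\Lambda_A$ minimizes $E_f$ at fixed area when the inverse Laplace transform $\mu_f$ of $f$ satisfies
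\begin{equation}\label{gA}
g_A(y):=y^{-1}\mu_f\Big(\frac{\pi}{yA}\Big)+\mu_f\Big(\frac{\pi y}{A}\Big)\geq0\quad\text{for a.e. }y\geq1.
\end{equation}
He applied this criterion to the potentials
\begin{align*}
V^{LJ}_{a,x}(r)&=\frac{a_2}{r^{x_2}}-\frac{a_1}{r^{x_1}}, && a_1,a_2>0,\quad 1<x_1<x_2,\\
\varphi^{AR}_{a,x}(r)&=a_2\frac{e^{-x_2r}}{r}-a_1\frac{e^{-x_1r}}{r}, && 0<a_1<a_2,\quad 0<x_1<x_2.
\end{align*}
By \cite[Theorem 1.2.B]{B16}, their minimizers without area constraint are triangular under additional inequalities on the parameters. For $V^{LJ}_{a,x}$ the condition is $\pi^{-x_2}\Gamma(x_2+1)\leq\pi^{-x_1}\Gamma(x_1+1)$, which forces $x_2<4.61$.

B\'etermin and Petrache \cite{BP} conjectured that the Lennard-Jones minimizer is triangular for all exponents, and studied the limit of large exponents. B\'etermin \cite{B23} treated $(x_1,x_2)=(3,6)$ and some other pairs with a computer, and studied the Morse potential in \cite{B19}. At fixed area, Luo and Wei \cite{LW25} classified the minimizers for the pair $(3,6)$. Sun, Wei and Zou \cite{SWZ} describe the triangular--rhombic--square--rectangular transition for general differences of two Epstein zeta functions, two theta functions or two screened Coulomb energies. For the problem without constraint, one must also know in which phase the optimal density falls. The recently announced universal optimality of the triangular lattice \cite{OAI} concerns completely monotonic potentials at fixed density, and is not used here.

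Our approach is to compare $L$ with a triangular lattice of a \emph{different} area, by means of the following strengthening of Montgomery's theorem.

\begin{thm}[Single crossing]\label{THM1}
Let $L$ be a non-triangular Bravais lattice and $t_0>0$. Let $A$ be the unique area such that $\theta_{\Lambda_A}(t_0)=\theta_L(t_0)$. Then $A<|L|$ and
$$
\theta_L(t)<\theta_{\Lambda_A}(t)\ \text{ for }t<t_0,\qquad
\theta_L(t)>\theta_{\Lambda_A}(t)\ \text{ for }t>t_0.
$$
\end{thm}

We call $f$ \emph{attractive-repulsive} if its inverse Laplace transform changes sign exactly once, from negative to positive (Definition \ref{defAR}). The following potentials are attractive-repulsive and satisfy $\int_0^\infty f>0$ (in the last three, $a_1,a_2>0$ and $0<x_1<x_2$):
\begin{itemize}
\item $V^{LJ}_{a,x}$ and $\varphi^{AR}_{a,x}$, for all values of the parameters;
\item finite sums $\sum a_ir^{-x_i}$, with $x_i>1$ and coefficients of both signs, in which every attractive exponent is smaller than every repulsive one;
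\item the Morse potentials $a_2e^{-x_2\sqrt r}-a_1e^{-x_1\sqrt r}$ with $a_2/x_2^2>a_1/x_1^2$;
\item the Yukawa differences $(a_2e^{-x_2\sqrt r}-a_1e^{-x_1\sqrt r})/\sqrt r$ with $a_2/x_2>a_1/x_1$;
\item the Gaussian differences $a_2e^{-x_2r}-a_1e^{-x_1r}$ with $a_2/x_2>a_1/x_1$.
\end{itemize}

\begin{thm}\label{THM2}
Let $f$ be attractive-repulsive. If $\int_0^\infty f(r)\,dr\leq0$, then $E_f$ has no minimizer among all Bravais lattices. Otherwise there exists $A_*>0$ with the following properties.

\smallskip\noindent\textnormal{\textbf{A. Minimality at high density.}} For every $A\leq A_*$, $\Lambda_A$ is the unique minimizer of $E_f$ among Bravais lattices of area $A$.

\smallskip\noindent\textnormal{\textbf{B. Global optimality.}} $\Lambda_{A_*}$ is the unique minimizer of $E_f$ among all Bravais lattices.

\smallskip\noindent In particular, A and B hold for every $\varphi^{AR}_{a,x}$ and every $V^{LJ}_{a,x}$. For the latter, with $\zeta_L(s):=\sum_{p\in L\setminus\{0\}}\|p\|^{-s}$,
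\begin{equation}\label{Astar}
A_*=\left(\frac{a_2x_2\zeta_{\Lambda_1}(2x_2)}{a_1x_1\zeta_{\Lambda_1}(2x_1)}\right)^{\frac1{x_2-x_1}}.
\end{equation}
\end{thm}

Our third result replaces the pointwise condition \eqref{gA} by an integrated one, so that the positive part of $g_A$ may compensate its negative part. The problem of exploiting this compensation was raised in \cite[Section 4.3]{B16}. We set $q_0:=2\pi/\sqrt3=3.627\ldots$

\begin{thm}\label{THM3}
\textnormal{\textbf{A. Sufficient condition.}} Let $f$ be admissible (Definition \ref{defAR}), with $d\mu=\mu_f(t)\,dt$. If
$$
G(y):=\int_y^\infty se^{-q_0s}g_A(s)\,ds\geq0\quad\text{for all }y\geq1
$$
and $G\not\equiv0$, then $\Lambda_A$ is the unique minimizer of $E_f$ among Bravais lattices of area $A$.

\smallskip\noindent\textnormal{\textbf{B. Best uniform bound.}} Let $r_0=(a_2x_2/(a_1x_1))^{1/(x_2-x_1)}$ be the minimum point of $V^{LJ}_{a,x}$. If $A\leq\frac{\sqrt3}{2}r_0$, then $\Lambda_A$ is the unique minimizer of $E_{V^{LJ}_{a,x}}$ among Bravais lattices of area $A$. No constant larger than $\sqrt3/2$ works for all exponents.
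\end{thm}

One would finally like to drop the assumption that the particles form a lattice. We can do so for large exponents, by adapting the strategy of Theil \cite{Theil}, who treated an abstract class of potentials with a narrow convex well.

\begin{thm}\label{THM4}
There exists $x_0$ such that, whenever $x_0\leq x_1<x_2$ and $a_1,a_2>0$, every finite set $X\subset\R^2$ satisfies
$$
\sum_{p,p'\in X,\ p\neq p'}V^{LJ}_{a,x}(\|p-p'\|^2)\geq\#X\cdot E_{V^{LJ}_{a,x}}[\Lambda_{A_*}].
$$
Consequently, the minimal energy per point of $N$ particles tends to $E_{V^{LJ}_{a,x}}[\Lambda_{A_*}]$ as $N\to\infty$.
\end{thm}

We do not compute $x_0$, and we do not prove crystallization among all configurations for the classical pair $(3,6)$.

Section 2 contains the two results we quote and two lemmas on dilations. Theorems \ref{THM1} to \ref{THM4} are proved in Sections 3 to 6 respectively. No computer is needed: the only numerical inputs are a few values of the exponential function.

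\section{Preliminaries}

\subsection{Bravais lattices and theta functions}

Let $T:=\Z(1,0)\oplus\Z(1/2,\sqrt3/2)$ and $T_q:=\sqrt q\,T$, so that $|T_q|=\sqrt3q/2$ and $|T_{q_0}|=\pi$. The nonzero squared norms in $T$ are integers $n=1,3,4,7,\ldots$ The first three are attained six times each, and any $n$ is attained at most $6n$ times. We set
$$
M_0(L):=\sum_{p\in L}e^{-\|p\|^2},\qquad M_1(L):=\sum_{p\in L}\|p\|^2e^{-\|p\|^2}.
$$
Thus $\theta_L(t)=M_0(\sqrt tL)$ and $-t\theta_L'(t)=M_1(\sqrt tL)$. The dual of $L$ is a rotated copy of $|L|^{-1}L$, so Poisson's formula reads
\begin{equation}\label{Poisson}
\theta_L(t)=\frac{\pi}{t|L|}\,\theta_L\Big(\frac{\pi^2}{t|L|^2}\Big).
\end{equation}
Let $L^\sharp:=\frac{\pi}{|L|}L$, which has area $\pi^2/|L|$. From \eqref{Poisson} and its derivative at $t=1$,
\begin{equation}\label{dual}
M_1(L)=\frac{\pi}{|L|}(M_0-M_1)(L^\sharp),\qquad (M_0-M_1)(L)=\frac{\pi}{|L|}M_1(L^\sharp).
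\end{equation}
We use two known results at fixed area.

\begin{thm}[Montgomery \cite{Mont}]\label{Mgt}
If $L$ is not triangular, then $\theta_L(t)>\theta_{\Lambda_{|L|}}(t)$ for all $t>0$.
\end{thm}

\begin{thm}[{Luo--Wei \cite[Corollary 1.1]{LW24}}]\label{LW}
For every $\alpha\geq1$, $\Lambda_1$ minimizes $\sum_{p\in L}\|p\|^2e^{-\pi\alpha\|p\|^2}$ among Bravais lattices of area $1$. Equivalently, $M_1(L)\geq M_1(\Lambda_{|L|})$ whenever $|L|\geq\pi$.
\end{thm}

\subsection{Attractive-repulsive potentials}

\begin{defi}\label{defAR}
We call $f$ \textbf{admissible} if $f(r)=\int e^{-rt}d\mu(t)$ with $\mu=\mu_+-\mu_-$, where $\mu_\pm$ are mutually singular nonnegative Borel measures on $(0,\infty)$ and
$$
\int(1+t^{-1})e^{-rt}d\mu_\pm(t)<\infty\quad\text{for all }r>0.
$$
It is \textbf{attractive-repulsive} if moreover both $\mu_\pm$ are nonzero and, for some $t_0>0$, $\mu_-$ is carried by $(0,t_0]$ and $\mu_+$ by $[t_0,\infty)$.
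\end{defi}

Both $\theta_L(t)-1$ and $t\theta_L'(t)$ are $O((1+t^{-1})e^{-ct})$ for some $c>0$. Hence, for admissible $f$, the formula
\begin{equation}\label{repr}
E_f[L]=\int(\theta_L(t)-1)\,d\mu(t)
\end{equation}
holds with absolute convergence, and can be differentiated with respect to a dilation of $L$. If $f$ is attractive-repulsive, then $\int_0^\infty f=\int t^{-1}d\mu(t)\in(-\infty,+\infty]$.

\begin{examples}
The inverse Laplace transforms of $r^{-x}$, $e^{-xr}/r$, $e^{-x\sqrt r}$, $e^{-x\sqrt r}/\sqrt r$ and $e^{-xr}$ are respectively
$$
\frac{t^{x-1}}{\Gamma(x)},\qquad \mathbf 1_{[x,\infty)}(t),\qquad \frac{xe^{-x^2/(4t)}}{2\sqrt\pi\,t^{3/2}},\qquad \frac{e^{-x^2/(4t)}}{\sqrt{\pi t}},\qquad\delta_x.
$$
This gives the single change of sign for all the potentials listed in the introduction. Their integral is $+\infty$ in the first two items. In the last three, the stated inequality says exactly that it is positive.
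\end{examples}

\subsection{Two lemmas on dilations}

\begin{lemma}\label{lemk}
Let $k(q):=M_1(T_q)$. Then $\log k$ is a strictly concave function of $\log q$. Moreover, $qk(q)$ is strictly decreasing and tends to $q_0$ as $q\to0$.
\end{lemma}

\begin{proof}
Let $q\leq q_0$ and $w=q_0^2/q\geq q_0$. By \eqref{dual},
$$
\frac{qk(q)}{q_0}=1-\sum_{z\in T\setminus\{0\}}(w\|z\|^2-1)e^{-w\|z\|^2},
$$
which tends to $1$ as $q\to0$. We have $(y\partial_y)^2[(y-1)e^{-y}]=y(y^2-4y+2)e^{-y}>0$ for $y\geq q_0>2+\sqrt2$. So the right-hand side, which is positive, has a negative second derivative in $\log q$, and so does its logarithm.

Let $q\geq q_0$, and give $z\in T$ a probability proportional to $\|z\|^2e^{-q\|z\|^2}$. Then
$$
(q\partial_q)^2\log k=q^2\operatorname{Var}(\|z\|^2)-q\,\mathbb E(\|z\|^2).
$$
This is negative, because $\mathbb E(\|z\|^2)\geq1$ and
$$
q\operatorname{Var}(\|z\|^2)\leq q\,\mathbb E\big((\|z\|^2-1)^2\big)\leq3.6\sum_{n\geq3}n^2(n-1)^2e^{-3.6(n-1)}<0.2.
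$$
Finally, $\log(qk(q))$ is strictly concave in $\log q$ and has a finite limit as $\log q\to-\infty$, so it is strictly decreasing.
\end{proof}

The next lemma says that $\sqrt t\,\theta_L(t)$ increases beyond the self-dual point. A non-strict form appears in \cite[Section 2]{LW26}; we give a short direct proof.

\begin{lemma}\label{lemhalf}
For every Bravais lattice $L$, $M_0(L)-2M_1(L)$ has the sign of $|L|-\pi$.
\end{lemma}

\begin{proof}
Write $L=e^{s/2}L_0$ with $|L_0|=\pi$, and let $U(s):=e^{s/2}M_0(L)$. By \eqref{Poisson}, $U$ is even, and $U'(s)=\frac12e^{s/2}(M_0-2M_1)(L)$. It is enough to prove that $U''(s)>0$ for $s\geq0$. Let $a$ be the smallest nonzero squared norm in $L$. If $a\geq2$, then
$$
U''(s)=e^{s/2}\sum_{p\in L}\big(\|p\|^4-2\|p\|^2+\tfrac14\big)e^{-\|p\|^2}
$$
has only positive terms.

Assume $a<2$. The squared norms in $L$ are $a(m+n\xi)^2+|L|^2n^2/a$, for $(m,n)\in\Z^2$ and some real $\xi$. Poisson summation in $m$ gives
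$$
U(s)=c\sum_{j,n\in\Z}e^{-\alpha_j-\beta_n}\cos(2\pi jn\xi),\qquad\alpha_j=\frac{\pi^2j^2}{a}\geq4j^2,\quad\beta_n=\frac{|L|^2n^2}{a}\geq4n^2.
$$
Here $c>0$ does not depend on $s$, $\alpha_j$ is proportional to $e^{-s}$, and $\beta_n$ to $e^s$. Differentiating twice multiplies each term by $(\alpha_j-\beta_n)^2-\alpha_j-\beta_n$. The terms of $U''/c$ with $jn=0$ therefore have sum
$$
\Sigma:=\sum_{j\neq0}(\alpha_j^2-\alpha_j)e^{-\alpha_j}+\sum_{n\neq0}(\beta_n^2-\beta_n)e^{-\beta_n}>0.
$$
For $\alpha,\beta\geq2$ we have $|(\alpha-\beta)^2-\alpha-\beta|\leq(\alpha^2-\alpha)+(\beta^2-\beta)$. So the other terms have total absolute value at most $\Sigma\sum_{n\neq0}e^{-4n^2}<\Sigma$.
\end{proof}

\section{Single crossing of theta functions}

\subsection{An inequality for a one-well potential}

We set
$$
h(s):=(1+s)e^{-s}.
$$
On $\R$ we have $h\leq h(0)=1$. The function $h$ is positive and decreasing on $[0,\infty)$, and $h''(s)=(s-1)e^{-s}$ is decreasing on $[2,\infty)$.

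\begin{prop}\label{key}
Let $q\geq3.6$, and let $L$ be a Bravais lattice with $|L|\geq|T_q|$ which is not a rotation of $T_q$. Then
$$
M_1(L)-(q-1)M_0(L)<M_1(T_q)-(q-1)M_0(T_q).
$$
\end{prop}

\begin{proof}
Let $H(L):=\frac12\sum_{p\in L\setminus\{0\}}h(\|p\|^2-q)$. The claim is equivalent to $H(L)<H(T_q)$, and we note that $H(T_q)>3$. Choose a reduced basis $(u,v)$ of $L$, so that $\|u\|\leq\|v\|$ and $\xi:=u\cdot v/\|u\|^2\in[0,1/2]$. Then
$$
q_1:=\|u\|^2\ \leq\ q_2:=\|v\|^2\ \leq\ q_3:=\|v-u\|^2\ \leq\ q_4:=\|v+u\|^2.
$$

\noindent\textbf{CASE 1: $q_3\leq q+2/3$.} We compare $L$ and $T_q$ shell by shell. Consider the linear map sending $(1,0)$ to $u$ and $(1/2,\sqrt3/2)$ to $v$. The squared norm of the image of $z$ has the form
$$
Q(z)=\|z\|^2\big(\sigma+\rho\cos(2\arg z-\phi)\big),\qquad0\leq\rho<\sigma,
$$
and $|L|\geq|T_q|$ means $\sigma^2-\rho^2\geq q^2$. The values of $Q$ on the unit vectors of $T$ are $q_1,q_2,q_3$, so $q_3\geq\sigma+\rho/2$. With $y=(\sigma-\rho)/q$ we get
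$$
y+\frac3y\leq\frac{(\sigma-\rho)+3(\sigma+\rho)}{q}\leq\frac{4q_3}{q}<\frac{19}{4}.
$$
Hence $y>3/4$, and $Q(z)\geq\frac34q\|z\|^2$ for all $z$.

Split $(T\setminus\{0\})/\pm$ into triples, the orbits of the rotation by $\pi/3$. On a triple with $\|z\|^2=n$,
\begin{equation}\label{triple}
\sum(Q(z)-nq)=3n(\sigma-q)\geq0,\qquad\sum(Q(z)-nq)^2=n^2W,
\end{equation}
where $W:=3(\sigma-q)^2+\frac32\rho^2$. We have $W>0$, since $L$ is not a rotation of $T_q$.

For $s\leq2/3$,
$$
1-h(s)=s^2\int_0^1\tau e^{-\tau s}d\tau\geq\tfrac94\big(1-h(2/3)\big)s^2\geq0.32\,s^2.
$$
So the triple with $n=1$ contributes at most $-0.32\,W$ to $H(L)-H(T_q)$. If $n\geq3$, both $Q(z)-q$ and $nq-q$ are at least $2.7n-3.6\geq4.5$. By Taylor's formula at $nq-q$, where $h'<0$, and by \eqref{triple}, such a triple contributes at most $\frac12h''(2.7n-3.6)n^2W$. Now
$$
\tfrac92h''(4.5)+8h''(7.2)+\sum_{n\geq7}\tfrac{n^3}{2}h''(2.7n-3.6)<0.175+0.038+0.001.
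$$
Therefore $H(L)-H(T_q)\leq-0.1\,W<0$.

\medskip
\noindent\textbf{CASE 2: $q_3>q+2/3$.} We prove that $H(L)<3$ by summing row by row. We have
$$
\|mu+nv\|^2=q_1(m+n\xi)^2+Yn^2,\qquad q_1Y=|L|^2\geq\tfrac34q^2.
$$
Since $Y=q_2-q_1\xi^2\geq\frac34q_1$, it follows that $Y\geq\frac34q$.

\smallskip
\emph{The row $n=0$.} Let $H_0:=\sum_{m\geq1}h(m^2q_1-q)$. Suppose first that $q_1\leq2$, and put $S:=\sum_{m\geq1}e^{-m^2q_1}\geq e^{-2}$. By Poisson's formula, $a\mapsto\sqrt a\sum_{m\in\Z}e^{-am^2}$ is increasing. This gives $\sum_{m\geq1}m^2q_1e^{-m^2q_1}\leq\frac14+\frac S2$, and so
$$
e^{-q}H_0\leq\tfrac14+(\tfrac32-q)S\leq\tfrac14-2.1e^{-2}<0.
$$
If $q_1\geq2$, then
$$
\sigma_0:=\sum_{m\geq1}e^{-(m^2-1)q_1}\in[1,1.003],\qquad
\sigma_1:=\sum_{m\geq1}(m^2-1)q_1e^{-(m^2-1)q_1}<0.015,
$$
and $H_0=\sigma_0e^{\sigma_1/\sigma_0}h(q_1-q+\sigma_1/\sigma_0)\leq1.003\,e^{0.015}$. In both cases $H_0<1.02$.

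\smallskip
\emph{The vectors $v$ and $v\pm u$.} The first contributes at most $1$. The other two span a parallelogram of area $2|L|$, so $q_3q_4\geq3q^2$, and in particular $q_4\geq\sqrt3q$. If $q_3\geq q+1.2$, they contribute at most $h(1.2)+h(2.63)<0.93$. Otherwise $q_3\leq\frac43q$, so $q_4\geq\frac94q$, and they contribute at most $h(2/3)+h(4.5)<0.93$.

\smallskip
\emph{The remaining vectors.} For fixed $n\geq1$, order the numbers $|m+n\xi|$, $m\in\Z$, as $s_0\leq s_1\leq\cdots$. Then $s_j\geq j/2$, and
$$
Y+q_1s_j^2\geq\max\{Y,\,2|L|s_j\}\geq q\max\Big\{\frac34,\frac{\sqrt3}{2}j\Big\}.
$$
For $n=1$, the indices $j=0,1,2$ correspond to $v$, $v-u$, $v+u$. So the remaining vectors contribute at most
$$
\sum_{j\geq3}h(3.1j-3.6)+\sum_{n\geq2}\sum_{j\geq0}h\big(2.7(n^2-1+\max\{1,j\})-3.6\big)<0.025+0.014.
$$
Here we used $h(5.7)<0.0225$, $h(7.2)<0.0062$, and $h(s+2.7)<h(s)/10$ for $s\geq5$.

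Altogether, $H(L)<1.02+1+0.93+0.039<3$.
\end{proof}

\subsection{Proof of Theorem \ref{THM1}}

\begin{prop}\label{slope}
If $L$ is not triangular and $M_0(L)=M_0(T_q)$, then $|T_q|<|L|$ and $M_1(L)<M_1(T_q)$.
\end{prop}

\begin{proof}
By Theorem \ref{Mgt}, $M_0(T_q)>M_0(\Lambda_{|L|})$, so $|T_q|<|L|$. There are three cases.

If $\pi\leq|T_q|$, then $q\geq q_0>3.6$ and Proposition \ref{key} gives the result.

If $|T_q|<\pi\leq|L|$, then Lemma \ref{lemhalf} gives $2M_1(L)\leq M_0(L)=M_0(T_q)<2M_1(T_q)$.

If $|L|<\pi$, write $|L|=|T_{q'}|$, $w=q_0^2/q$ and $w'=q_0^2/q'$. Then $q_0<w'<w$ and $|L^\sharp|=|T_{w'}|>\pi$. By \eqref{dual}, Theorem \ref{LW} and Lemma \ref{lemk},
$$
(M_0-M_1)(L)=\frac{w'}{q_0}M_1(L^\sharp)\geq\frac{w'k(w')}{q_0}>\frac{wk(w)}{q_0}=(M_0-M_1)(T_q).
$$
Since the values of $M_0$ agree, the result follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{THM1}]
The function $A\mapsto\theta_{\Lambda_A}(t_0)$ decreases continuously and strictly from $+\infty$ to $1$, so $A$ is well defined. Let $d:=\theta_L-\theta_{\Lambda_A}$, and let $t$ be any zero of $d$. Proposition \ref{slope}, applied to $\sqrt tL$, gives $A<|L|$ and
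$$
td'(t)=M_1(\sqrt t\Lambda_A)-M_1(\sqrt tL)>0.
$$
A smooth function on an interval whose derivative is positive at each of its zeros has at most one zero. Hence $d$ vanishes only at $t_0$, where it passes from negative to positive values.
\end{proof}

\section{Attractive-repulsive potentials}

\subsection{Global minimality: proof of Theorem \ref{THM2}}

We use the classical device of integrating against each other two objects which change sign at the same point (see \cite{Karlin}). Let $t_0$ be as in Definition \ref{defAR}. Since $\mu_\pm$ are nonzero and mutually singular, $\mu$ is not concentrated at $t_0$.

\medskip
\noindent\textbf{STEP 1: Reduction to triangular lattices.} Let $L$ be non-triangular, and let $A'<|L|$ be the area given by Theorem \ref{THM1} for this $t_0$. The measure $(\theta_L-\theta_{\Lambda_{A'}})\,d\mu$ is nonnegative and nonzero. By \eqref{repr},
\begin{equation}\label{beat}
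E_f[L]>E_f[\Lambda_{A'}].
\end{equation}

\noindent\textbf{STEP 2: Variations of the triangular energy.} Let
$$
P(q):=-q\frac{d}{dq}E_f[T_q]=\int k(qt)\,d\mu(t).
$$
If $q'>q$, then $\omega(t):=k(q't)/k(qt)$ is strictly decreasing by Lemma \ref{lemk}. So $(\omega-\omega(t_0))\,d\mu$ is nonpositive and nonzero, and $P(q')<\omega(t_0)P(q)$. In particular, $P(q)\leq0$ implies $P(q')<0$. Hence there is $q_*\in[0,\infty]$ such that $E_f[T_q]$ is strictly decreasing for $q<q_*$ and strictly increasing for $q>q_*$.

As $r\to\infty$, $e^{rt_0}f(r)$ tends to $-\infty$ if $\mu_-$ charges $(0,t_0)$, and to $-\mu_-(\{t_0\})<0$ otherwise. So $E_f[T_q]$ is negative for large $q$. Since it tends to $0$, we have $q_*<\infty$.

Now let $I:=\int_0^\infty f=\int t^{-1}d\mu$, and write
$$
\frac{qP(q)}{q_0}=\int\omega_q(t)\,\frac{d\mu(t)}{t},\qquad\omega_q(t):=\frac{qt\,k(qt)}{q_0}.
$$
By Lemma \ref{lemk}, $\omega_q$ is strictly decreasing in $t$, and increases to $1$ as $q\downarrow0$. If $I>0$, monotone convergence for $\mu_+$ and $\mu_-$ gives $P(q)>0$ for small $q$, so $q_*>0$. If $I\leq0$, then $qP(q)/q_0<\omega_q(t_0)I\leq0$ for all $q$, so $q_*=0$.

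\medskip
\noindent\textbf{STEP 3: Conclusion.} If $I\leq0$, no triangular lattice is a minimizer, and by \eqref{beat} no other lattice is. If $I>0$, let $A_*:=|T_{q_*}|$. Part B follows from \eqref{beat} and Step 2. If $L$ is non-triangular of area $A\leq A_*$, then $A'<A\leq A_*$ and $E_f[L]>E_f[\Lambda_{A'}]>E_f[\Lambda_A]$, which is part A. Formula \eqref{Astar} is obtained by minimizing $a_2\zeta_{\Lambda_1}(2x_2)A^{-x_2}-a_1\zeta_{\Lambda_1}(2x_1)A^{-x_1}$. \qed

\subsection{Remarks about the hypothesis}

\begin{remark}
Two changes of sign cannot be allowed. Let $f(r)=r^{-3}-2r^{-2}+\frac14r^{-x}$ with $1<x<3/2$. Then
$$
q^xE_f[T_q]=\zeta_T(6)q^{x-3}-2\zeta_T(4)q^{x-2}+\tfrac14\zeta_T(2x).
$$
The sum of the first two terms is bounded below uniformly in $q$ and $x$, and $\zeta_T(2x)\to\infty$ as $x\to1$. So every triangular lattice has positive energy when $x$ is close to $1$. However, as $y\to\infty$, $E_f[\Z\times y\Z]$ tends to $2\zeta(6)-4\zeta(4)+\frac12\zeta(2x)<0$, where $\zeta$ is Riemann's function.
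\end{remark}

\begin{remark}
The comparison \eqref{beat} lowers both the energy and the area. So, for every attractive-repulsive $f$ and every pressure $\Pi\geq0$, any minimizer of the enthalpy $E_f[L]+\Pi|L|$ is triangular.
\end{remark}

\section{Minimality at fixed area}

\subsection{Sufficient condition: proof of Theorem \ref{THM3}.A}

Let $L$ be non-triangular of area $A$, and let $\Delta(y):=\theta_L(\pi y/A)-\theta_{\Lambda_A}(\pi y/A)$, which is positive. For $y\geq1$, Proposition \ref{key}, applied to $\sqrt{\pi y/A}\,L$ with $q=q_0y$, gives $y\Delta'(y)+(q_0y-1)\Delta(y)>0$. Thus $R(y):=y^{-1}e^{q_0y}\Delta(y)$ satisfies $R>0$ and $R'>0$ on $[1,\infty)$.

By \eqref{Poisson}, $\Delta(1/y)=y\Delta(y)$. We fold the integral \eqref{repr} at $y=1$, as in \cite{B16}, and apply Fubini's theorem:
$$
\frac A\pi\big(E_f[L]-E_f[\Lambda_A]\big)=\int_1^\infty R(y)\,ye^{-q_0y}g_A(y)\,dy=R(1)G(1)+\int_1^\infty R'(y)G(y)\,dy.
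$$
The first integral converges absolutely by admissibility, which justifies the exchange. The right-hand side is positive, since $G$ is continuous, nonnegative and not identically zero. \qed

\subsection{Lennard-Jones type potentials: proof of Theorem \ref{THM3}.B}

Write $A=|T_q|$ with $q\leq r_0$. Then $c_i:=a_ix_iq^{-x_i}$ satisfy $c_2\geq c_1$, and
$$
ye^{-q_0y}g_A(y)=\frac{q}{q_0^2}\big(c_2K_{x_2}(y)-c_1K_{x_1}(y)\big),\qquad K_x(y):=\frac{q_0^{x+1}e^{-q_0y}}{\Gamma(x+1)}(y^x+y^{1-x}).
$$
The ratio $K_{x_2}/K_{x_1}$ is a constant multiple of $\cosh((x_2-\frac12)\log y)/\cosh((x_1-\frac12)\log y)$, which increases to $+\infty$ on $[1,\infty)$. So $g_A$ changes sign at most once and is eventually positive. It is therefore enough to check that $G(1)\geq0$, which holds if $J(x):=\int_1^\infty K_x$ is nondecreasing.

Changing $y$ into $1/y$ in the second term of $K_x$ gives
$$
J(x)=\int_0^\infty b(y)\,\frac{q_0^{x+1}y^xe^{-q_0y}}{\Gamma(x+1)}\,dy,\qquad
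b(y):=\begin{cases}y^{-3}e^{q_0(y-1/y)}&\text{if }y\leq1,\\ 1&\text{if }y\geq1.\end{cases}
$$
The function $b$ is nondecreasing, because $y(\log b)'=q_0(y+1/y)-3>0$ on $(0,1)$. Now $J'(x)$ is the covariance of the nondecreasing functions $b(y)$ and $\log y$ under the Gamma distribution above. So $J'(x)\geq0$, and part A applies.

For optimality, let $c>\sqrt3/2$ and $V(r)=r^{-2x}-2r^{-x}$, for which $r_0=1$. The lattice $L=\Z(1,0)\oplus\Z(1/2,c)$ has area $c$ and minimal norm $1$, so $E_V[L]\leq-2$. The minimal norm of $\Lambda_c$ exceeds $1$, so $E_V[\Lambda_c]\to0$ as $x\to\infty$. \qed

\begin{remark}
The constant $1$ in place of $\sqrt3/2$ would follow from \cite[Conjecture 1.3]{B23}, which was proposed as a route to the Lennard-Jones case of Theorem \ref{THM2}. It asserts that $\Lambda_1$ minimizes $-\sum_{p\neq0}(1+s\log\|p\|)\|p\|^{-s}$ at unit area, for all $s>2$. This fails for large $s$: the expression is at most $-4$ for $\Z^2$, and tends to $0$ for $\Lambda_1$.
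\end{remark}

\section{Crystallization among all configurations}

\subsection{A criterion for narrow wells}

The scheme of the next proof (minimal distance, count of defects, local charts, resummation of the long bonds) is due to Theil \cite{Theil}. In place of convexity of the well we only assume the tangent condition (iii).

\begin{prop}\label{narrow}
There exist $\delta\in(0,1/4)$ and $\eta\in(0,1)$ with the following property. Let $f\in C^2(0,\infty)$ satisfy
\begin{itemize}
\item[(i)] $f\geq-1$, $f(1)\leq-1/2$ and $\sum_{z\in T\setminus\{0\}}\|z\|^2f'(\|z\|^2)=0$;
\item[(ii)] $f(r)\geq1/(\eta r)$ for $r\leq1-\delta$;
\item[(iii)] $f(r)\geq f(1)+f'(1)(r-1)+(r-1)^2$ for $|r-1|\leq\delta$;
\item[(iv)] $f(r)\leq0$ and $|f(r)|+|f'(r)|+|f''(r)|\leq\eta r^{-10}$ for $r\geq1+\delta$.
\end{itemize}
Then $\mathcal E(X):=\sum_{p\neq p'}f(\|p-p'\|^2)\geq\#X\cdot E_f[T]$ for every finite $X\subset\R^2$, the sum being over ordered pairs.
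\end{prop}

\begin{proof}
All constants, written $C$ or implied by $O(\cdot)$, are absolute. We first fix $\delta$ small enough for the geometric statements below, and then take $\eta$ small. Suppose that $X$ is a counterexample with the least number $N$ of points.

\medskip
\noindent\textbf{STEP 1: Minimal distance.} Removing a point $p$ and using minimality, we get $2\sum_{p'\neq p}f(\|p-p'\|^2)<E_f[T]<0$. Suppose that the least squared distance $r$ in $X$ is at most $1-\delta$, and is attained at $p$. At most $Cn^2/r$ points lie within distance $n\geq1$ of $p$. By (i), (ii) and (iv), $\sum_{p'\neq p}f(\|p-p'\|^2)\geq(\eta^{-1}-C)/r>0$, a contradiction. So all squared distances exceed $1-\delta$.

\medskip
\noindent\textbf{STEP 2: Bonds and defects.} Two distinct points are \emph{neighbours} if $\|p-p'\|^2\leq1+\delta$. The ordered pair $b=(p,p')$ is then a \emph{bond}, and we put $\varepsilon(b):=\|p-p'\|^2-1$. Let $B$ be the set of bonds, and
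$$
D:=6N-\#B,\qquad S_1:=\sum_{b\in B}\varepsilon(b),\qquad S_2:=\sum_{b\in B}\varepsilon(b)^2.
$$
By Step 1, two points of $X$ at distance $1+O(\delta)$ from $p\in X$ are seen from $p$ at an angle at least $\pi/3-O(\delta)$. So there are at most six such points, and $D\geq0$. By (i) and (iii),
\begin{equation}\label{short}
\sum_{b\in B}f(1+\varepsilon(b))\geq6Nf(1)+\frac D2+f'(1)S_1+S_2.
\end{equation}

Call $p$ \emph{regular} if it has six neighbours and any two consecutive ones are neighbours of each other. If $p$ has six neighbours, consecutive ones are at distance $1+O(\delta)$. If two of these are not neighbours, each of them therefore has at most five neighbours. At most $D$ points have fewer than six neighbours, so at most $6D$ points are irregular.

For $R\geq1$, let $B_R$ be the set of bonds $(p,p')$ such that all points of $X$ within distance $10R$ of $p$ are regular. Then
\begin{equation}\label{count}
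\#(B\setminus B_R)\leq CR^2D.
\end{equation}

\noindent\textbf{STEP 3: Charts.} A \emph{cell} is a triangle of three mutual neighbours. It contains no other point of $X$. A regular point is surrounded by six cells, and each of its bonds has exactly one cell on each side.

Let $\mathcal H_R$ be the hexagon of side $\lceil2R\rceil$ centred at $0$ and tiled by the unit triangles of $T$. For $b=(p,p')\in B_R$ there is a continuous map $\Phi_b:\mathcal H_R\to\R^2$, with $\Phi_b(0)=p$ and $\Phi_b((1,0))=p'$, which sends each unit triangle affinely onto a cell and preserves orientation. Indeed, start from the six cells around $p$ and add one ring at a time. The image of a boundary vertex lies within $4R$ of $p$, so it is regular, and the map extends uniquely to the six triangles around that vertex. The extensions at consecutive boundary vertices agree, because the bond between their images has only one cell on its outer side.

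For the same reason, $\Phi_b$ is determined by the image of any one oriented edge. So the charts for different $R$ are compatible, and
\begin{equation}\label{inj}
\text{for each oriented edge $e$ of $\mathcal H_R$, the map $B_R\ni b\mapsto\Phi_b(e)\in B$ is injective.}
\end{equation}

The map $\Phi_b$ is a local homeomorphism in the interior of $\mathcal H_R$, and its differential is within $O(\delta)$ of a rotation on each triangle. Let $p''\in X$ with $\sqrt2\|p''-p\|\leq R$. The segment $[p,p'']$ then lifts to a path from $0$ of length at most $\sqrt2\|p''-p\|$, which cannot reach $\partial\mathcal H_R$. Since cells meet $X$ only at their vertices, the lift ends at a point of $T$. Hence
\begin{equation}\label{lift}
p''=\Phi_b(z)\quad\text{for some }z\in T\text{ with }\|z\|^2\leq2\|p''-p\|^2.
\end{equation}

\noindent\textbf{STEP 4: Labelling the long pairs.} Consider the ordered pairs $(p,p'')$ with $\|p-p''\|^2>1+\delta$. Call such a pair \emph{bad} if some irregular point lies within $15\|p-p''\|$ of $p$. At most $Cn^4D$ bad pairs have length in $[n,n+1)$. By (iv), their total energy is at least $-C\eta D$.

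For any other pair, \eqref{lift} applies to each of the six bonds $b$ starting at $p$, and gives a label $z$ with $\|z\|^2\geq3$ and $b\in B_{\|z\|}$. The data $(b,z)$ determine the pair. Put
$$
f_z(r):=f\big(\max\{r,\|z\|^2/2\}\big)\leq0,\qquad r_{b,z}:=\|\Phi_b(z)-\Phi_b(0)\|^2.
$$
By \eqref{lift}, the energy of the pair is $f_z(r_{b,z})$. Adding the unused labels can only lower the sum, so
\begin{equation}\label{long}
\mathcal E(X)-\sum_{b\in B}f(1+\varepsilon(b))\geq\frac16\sum_{z\in T,\ \|z\|>1}\ \sum_{b\in B_{\|z\|}}f_z(r_{b,z})-C\eta D.
\end{equation}

\noindent\textbf{STEP 5: Resummation.} Fix $z\in T$ with $R:=\|z\|>1$. For $b\in B_R$, let $s_b:=\sum_e\varepsilon(\Phi_b(e))^2$, where $e$ runs over the $O(R^2)$ oriented edges of $\mathcal H_R$. Let $w(\tau):=\frac{d}{d\tau}\Phi_b(\tau z)$ and $\bar w:=\int_0^1w$. Then
$$
r_{b,z}=\|\bar w\|^2=\int_0^1\|w\|^2-v_b,\qquad v_b:=\int_0^1\|w-\bar w\|^2.
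$$
On each unit triangle, $\|w\|^2$ is a linear combination of the squared side lengths of the image cell. The coefficients do not depend on $b$, are $O(R^2)$, and add up to $R^2$. Therefore
$$
r_{b,z}-R^2=\sum_ec_e\,\varepsilon(\Phi_b(e))-v_b,\qquad\sum_ec_e=R^2,\quad\sum_e|c_e|\leq CR^2,
$$
with $c_e$ independent of $b$.

The differentials of $\Phi_b$ on two adjacent triangles agree on the common side. The position of each third vertex relative to this side is a smooth function of the side lengths. So these differentials differ by at most $C\sum|\varepsilon|$, the sum being over the five sides involved. Along a chain of triangles, the Cauchy--Schwarz inequality shows that any two differentials differ by at most $CR\sqrt{s_b}$. Hence
$$
0\leq v_b\leq C\min\{R^2,R^4s_b\},\qquad(r_{b,z}-R^2)^2\leq CR^6s_b.
$$

By (iv), for all $r\geq0$,
$$
f_z(r)\geq f(R^2)+f'(R^2)(r-R^2)-C\eta R^{-20}(r-R^2)^2.
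$$
This is Taylor's formula if $r\geq R^2/2$, and follows from $|r-R^2|>1$ otherwise. By \eqref{inj} and \eqref{count},
$$
\sum_{b\in B_R}\varepsilon(\Phi_b(e))=S_1+O(R^2D),\qquad\sum_{b\in B_R}s_b\leq CR^2S_2.
$$
Since $\#B_R\leq6N$ and $f(R^2)\leq0$, we obtain
$$
\sum_{b\in B_R}f_z(r_{b,z})\geq6Nf(R^2)+R^2f'(R^2)S_1-C\eta R^{-12}(D+S_2).
$$
We insert this in \eqref{long} and add \eqref{short}. The coefficient of $S_1$ vanishes by (i), and
$$
\mathcal E(X)\geq NE_f[T]+\frac D2+S_2-C\eta(D+S_2)\geq NE_f[T]
$$
for small $\eta$. This contradicts the choice of $X$.
\end{proof}

\subsection{Large exponents: proof of Theorem \ref{THM4}}

Let $Z(x):=\zeta_T(2x)$ and $\kappa:=-xZ'(x)/Z(x)$. Then $\kappa>0$, and $\kappa\to0$ as $x\to\infty$. We claim that, for all $x$ beyond some $x_0$, Proposition \ref{narrow} applies to
$$
f(r):=-h(s)=-e^\kappa(1-\kappa+x\log r)r^{-x},\qquad s:=x\log r-\kappa.
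$$
We have $rf'(r)=xse^{-s}$ and $r^2f''(r)=(x^2(1-s)-xs)e^{-s}$.

Condition (i) follows from $h\leq1$, from $\kappa\to0$ and from the definition of $\kappa$. For $r\leq1-\delta$ and large $x$ we have $f(r)\geq(x\delta-1)r^{-x}$, which gives (ii). For $r\geq1+\delta$, $f$ is negative and $|f|+|f'|+|f''|\leq Cx^3(1+\log r)r^{-x}$, which gives (iv). For (iii), note that $\{r:|r-1|\leq\delta,\ s\leq1/2\}$ is an interval containing $1$, on which $f''\geq2$ for large $x$. If $s>1/2$, then $r>1$. Since $f'(1)<0$ and $h(1/2)<0.91$, for large $x$ we get
$$
f(r)-f(1)-f'(1)(r-1)\geq h(-\kappa)-h(1/2)\geq\tfrac1{16}\geq\delta^2.
$$
This proves the claim.

Theorem \ref{THM4} is clear if $\#X\leq1$, since the minimal lattice energy is negative. Let $X$ have $N\geq2$ points, and set
$$
Z_X(x):=\frac1N\sum_{p\neq p'}\|p-p'\|^{-2x},\qquad F(x):=\frac1x\log\frac{Z_X(x)}{Z(x)}.
$$
For lattices, this function $F$ was introduced in \cite{BP}. Fix $x\geq x_0$. Proposition \ref{narrow} gives
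$$
xZ_X'(x)-(1-\kappa)Z_X(x)\geq xZ'(x)-(1-\kappa)Z(x),
$$
for $X$ and for all its dilates. A dilation only adds a constant to $F$, so to compute $F'(x)$ we may assume that $Z_X(x)=Z(x)$. The inequality becomes $Z_X'(x)\geq Z'(x)$, that is, $F'(x)\geq0$. Hence $F$ is nondecreasing on $[x_0,\infty)$.

Let $x_0\leq x_1<x_2$ and $q:=e^{-F(x_1)}$. Then $Z_X(x_1)=q^{-x_1}Z(x_1)$ and $Z_X(x_2)\geq q^{-x_2}Z(x_2)$. Consequently
$$
a_2Z_X(x_2)-a_1Z_X(x_1)\geq E_{V^{LJ}_{a,x}}[T_q]\geq E_{V^{LJ}_{a,x}}[\Lambda_{A_*}],
$$
which is the required inequality. The $N$ points of $\Lambda_{A_*}$ nearest to the origin attain this bound in the limit $N\to\infty$, because the lattice sum converges absolutely. \qed

\begin{remark}
The same argument would prove Theorem \ref{THM4} for all exponents if $F$ were nondecreasing on the whole of $(1,\infty)$ for every finite $X$. We leave this open.
\end{remark}

\end{document}
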